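\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Unbounded discrepancies in positive characteristic]{Unboundedness of discrepancies of divisors computing minimal log discrepancies in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every characteristic $p>0$ we construct a terminal germ $0\in X$ of dimension at most $\min\{p+3,\,4+\sqrt{8p}\}$ and principal ideals $(f_m)$ on it, all with the same minimal log discrepancy, such that each divisor $E$ computing the minimal log discrepancy of $(X,(f_m))$ has $k_E>2m$. Thus the Musta\c t\u a--Nakamura conjecture on a fixed klt germ is false in positive characteristic. The same ideals disprove the ideal-adic semi-continuity of minimal log discrepancies there. We also obtain terminal singularities of fixed dimension and fixed minimal log discrepancy whose Cartier indices are unbounded.
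\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal $\mathbb Q$-Gorenstein variety over an algebraically closed field $k$, and let $0\in X$ be a closed point with maximal ideal $\mathfrak m$. The minimal log discrepancy (mld) of an $\mathbb R$-ideal $\mathfrak a$ at $0$, written $\mld(0;X,\mathfrak a)$, is an infimum over all prime divisors $E$ over $X$ with center $0$. Musta\c t\u a and Nakamura \cite{MN} predicted that, once the exponents of $\mathfrak a$ are fixed, divisors of bounded discrepancy $k_E$ are enough to find it.

\begin{conj}[MN conjecture]\label{MN}
Let $0\in X$ be a klt germ and $I\subset\mathbb R_{>0}$ a finite set. There is an integer $\ell$, depending on the germ and on $I$, such that for each $\mathbb R$-ideal $\mathfrak a$ with exponents in $I$, some divisor $E$ with $k_E\le \ell$ computes $\mld(0;X,\mathfrak a)$.
\end{conj}

A weaker prediction, due to Musta\c t\u a (see \cite{Ka1}), says that the mld is determined by a finite jet of the ideals.

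\begin{conj}[Ideal-adic semi-continuity]\label{adic}
Let $\prod_i\mathfrak a_i^{\lambda_i}$ be an $\mathbb R$-ideal on a klt germ $0\in X$. There is an integer $\ell$ such that
$$\mld(0;X,\textstyle\prod_i\mathfrak a_i^{\lambda_i})=\mld(0;X,\prod_i\mathfrak b_i^{\lambda_i})$$
whenever $\mathfrak a_i+\mathfrak m^\ell=\mathfrak b_i+\mathfrak m^\ell$ for all $i$.
\end{conj}

Both conjectures were posed in characteristic $0$. There, Conjecture \ref{MN} is equivalent to a uniform version of Conjecture \ref{adic}, and it implies the ACC for mlds on a fixed germ \cite{MN}. In characteristic $0$, Conjecture \ref{MN} was proved for surfaces and for monomial ideals in \cite{MN}, and for smooth threefolds by Kawakita \cite{Ka3}. Han and Luo \cite{HL} showed that for surfaces $\ell$ can be chosen independently of the germ. Conjecture \ref{adic} was proved by Kawakita when the pair itself is klt \cite{Ka1} and on surfaces \cite{Ka2}.

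The study of Conjecture \ref{MN} in positive characteristic was taken up by Ishii \cite{Is1,Is2}, who proved it for smooth surfaces. Chen then found an optimal bound, which does not depend on the characteristic.

\begin{thm}[{\cite[Theorem 1.3]{Ch}}]
Let $I\subseteq\mathbb R_{>0}$, put $e=\inf I$, and let $\gamma$ be the infimum of the positive numbers $\sum_i n_ib_i-1$ with $n_i\in\mathbb Z_{\ge0}$ and $b_i\in I$. If $\gamma>0$, then on a smooth surface of any characteristic the mld of every $\mathbb R$-ideal with exponents in $I$ is computed by a divisor $E$ with
$$k_E+1\le\left\lfloor\frac{\gamma+1}{e\gamma}\right\rfloor+\left\lceil\frac{\gamma+1}{e}\right\rceil+1.$$
\end{thm}

We show that in higher dimension the characteristic does matter. In every positive characteristic there is a terminal germ on which no bound exists, even for $I=\{1\}$, where $e=\gamma=1$.

The germ is the quotient of an affine space by a vector field $D$. Quotients by group schemes of order $p$ are a known source of pathological terminal singularities; see Yasuda \cite{Ya}, Totaro \cite{To} and Posva \cite{Po}. Our vector field satisfies $D^p=s^{p-1}D$ for a coordinate $s$, so it realizes the degeneration of $\mu_p$ to $\alpha_p$ found in the classification of Tate and Oort \cite{TO}. The $\mu_p$-action gives rise to divisors with small log discrepancy. We choose the ideals so that these divisors lower the mld only when they have high contact with the hypersurface $s=w^{pm}$, where $w$ is another coordinate.

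Our main result is the following.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$. There exist a $\mathbb Q$-factorial terminal variety $X$ over $k$ of dimension
$$N\le\min\{p+3,\ 4+\sqrt{8p}\},$$
a closed point $0\in X$, a rational number $1<\alpha<2$, and non-zero regular functions $f_m$ for $m\in\mathbb N\cup\{\infty\}$, such that for every $m\in\mathbb N$:
\begin{enumerate}[\rm(1)]
\item $\mld(0;X,(f_m))=\alpha$, and every divisor $E$ computing this mld satisfies
$$k_E+1\ge 2m+2+\alpha;$$
\item $f_m\equiv f_\infty \pmod{\mathfrak m^m}$, while $\mld(0;X,(f_\infty))\ge2$;
\item if $0<c\le1$ and $\alpha+2(m+1)(1-c)\le2$, then
$$\mld(0;X,(f_m)^c)=\alpha+2(m+1)(1-c).$$
\end{enumerate}
In particular, Conjectures \ref{MN} and \ref{adic} are false over $k$. They are also false over $k$ in every dimension larger than $N$.
\end{thm}

\begin{rem}
For $p=2$, the variety $X$ is the quotient of $\Spec k[s,x,y,w,u]$ by
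$$(x+sy)\partial_y+sw\,\partial_w+u(u+s)\partial_u.$$
Here $\alpha=3/2$ and $f_m=(s+x-w^{2m})(s+\lambda x-w^{2m})$ with $\lambda\ne0,1$. In a given dimension $d\ge5$, both conjectures fail for all primes $p\le\max\{d-3,(d-4)^2/8\}$.
\end{rem}

\begin{rem}
The germ is singular and its construction is purely inseparable. Theorem \ref{main} does not decide Conjecture \ref{MN} for smooth varieties, which is the form stated in \cite{Ch}, and it says nothing about characteristic $0$.
\end{rem}

The next two examples, proved in Section 5, show how far the failure extends. We keep $X$, $N$ and $\alpha$ from Theorem \ref{main}.

\begin{exa}\label{ex1}
On the fixed germ $0\in X$, every rational number in the interval $(\alpha,2]$ is the mld of a principal ideal with an exponent in the standard set $\{1-1/j\mid j\ge2\}$.
\end{exa}

Shokurov's index conjecture predicts that the dimension and the mld of a germ bound the Cartier index of its canonical divisor. Nakamura and Shibata \cite{NS} found a counterexample that is log canonical but not klt, and proposed restricting the conjecture to klt germs. In positive characteristic it fails even for terminal germs.

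\begin{exa}\label{ex2}
Let $m\ge2$ and $j$ be positive integers with $p\nmid j$ and $\alpha+2(m+1)/j\le2$. There is a terminal germ $o\in Z$ over $k$ of dimension $N+2$ such that
$$\mld(o;Z)=1+\alpha+\frac{2(m+1)}{j}$$
and the Cartier index of $K_Z$ at $o$ is at least $j/2$. These mlds are dense in $[1+\alpha,3]$. Multiplying $m+1$ and $j$ by a common integer prime to $p$ keeps the mld fixed and makes the index arbitrarily large.
\end{exa}

We close the introduction with our conventions.

\medskip
\noindent\textbf{Notation.}
\begin{enumerate}[(1)]
\item The field $k$ is algebraically closed of characteristic $p>0$, and $\mathbb N=\{1,2,\dots\}$.
\item A divisorial valuation over $Y$ is a valuation $v=c\cdot\ord_G$, where $c\in\mathbb Q_{>0}$ and $G$ is a prime divisor over $Y$. We put $A_Y(v)=c(k_G+1)$.
\item For a non-zero derivation $D$ of the function field of a normal variety $Y$, we write $(D)_Y$ for its divisor of zeros and poles as a rational vector field.
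\end{enumerate}

\section{Preliminaries}

Resolution of singularities is not used anywhere in the paper.

\begin{defn}
Let $X$ be a normal $\mathbb Q$-Gorenstein variety. If $E$ is a prime divisor on a normal variety $X'$ with a proper birational morphism $\varphi\colon X'\to X$, its discrepancy $k_E$ is its coefficient in $K_{X'/X}=K_{X'}-\varphi^*K_X$. We call $X$ terminal if $k_E>0$ for every exceptional $E$. For an $\mathbb R$-ideal $\mathfrak a=\prod_i\mathfrak a_i^{\lambda_i}$ we set
$$a(E;X,\mathfrak a)=k_E+1-\sum_i\lambda_i\ord_E(\mathfrak a_i).$$
The infimum of these numbers over all $E$ with center $0$ is $\mld(0;X,\mathfrak a)$. A divisor with center $0$ computes the mld if it attains the infimum, or if $a(E;X,\mathfrak a)<0$. We omit $\mathfrak a$ when it is trivial.
\end{defn}

We shall use two standard estimates.

\begin{lem}\label{jac}
Let $v$ be a divisorial valuation over $Y=\mathbb A^N_k$, and let $g_1,\dots,g_N\in k(Y)$ have Jacobian determinant $J\neq0$. Then
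$$A_Y(v)\ge v(g_1)+\dots+v(g_N)-v(J).$$
Equality holds if $k(Y)=k(g_1,\dots,g_N)$ and $v$ is monomial in $g_1,\dots,g_N$.
\end{lem}

\begin{proof}
We may assume $v=\ord_G$. The form $\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_N}{g_N}$ has order $k_G+v(J)-\sum_iv(g_i)$ along $G$. It has at most a simple pole along any prime divisor, and exactly a simple pole along a divisor that is toric for the coordinates $g_i$.
\end{proof}

\begin{lem}\label{prod}
Let $X$ be a normal $\mathbb Q$-Gorenstein variety and $T=X\times\Spec k[\zeta_1,\dots,\zeta_d]$.
\begin{enumerate}[\rm(1)]
\item Let $E$ be a prime divisor over $T$, and write the restriction of $\ord_E$ to $k(X)$ as $b\cdot\ord_G$, with $b=0$ if it is trivial. Then
$$k_E+1\ge b(k_G+1)+\sum_i\ord_E(\zeta_i).$$
\item Given a prime divisor $G$ over $X$ and $b_1,\dots,b_d\in\mathbb N$, there is such an $E$ with $b=1$ and $\ord_E(\zeta_i)=b_i$ for which equality holds.
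\item If $X$ is terminal, so is $T$.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction of a divisorial valuation is trivial or divisorial, so (1) makes sense. Take a birational morphism $X'\to X$ from a smooth variety on which $G$ is a smooth divisor and $K_{X'/X}=k_GG$. If $b=0$, take the smooth locus of $X$ and ignore $G$. Then $E$ has a center on $X'\times\mathbb A^d_k$, where $G\times\mathbb A^d_k$ and the divisors $\zeta_i=0$ have simple normal crossings. This gives (1). The monomial valuation with weights $(1,b_1,\dots,b_d)$ gives (2).

For (3), let $E$ be exceptional. If $b>0$ and $G$ is exceptional, then $k_E>0$ by (1). Otherwise the center of $E$ meets the smooth locus of $T$, and again $k_E>0$.
\end{proof}

\section{Quotients by vector fields}

Let $Y=\mathbb A^N_k$, and let $D$ be a derivation of $k[Y]$ whose zero locus $\Sigma\subset Y$ has codimension at least $2$. Assume that the kernel $K$ of $D$ on $k(Y)$ satisfies $[k(Y):K]=p$. Put
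$$X=\Spec(k[Y]\cap K).$$
This ring contains all $p$-th powers in $k[Y]$. Hence $X$ is a normal variety with function field $K$, and $\pi\colon Y\to X$ is a finite homeomorphism. The preimage of a prime divisor on $X$ is the zero set of some $g\in k[Y]$, and $g^p$ is a function on $X$. So $X$ is $\mathbb Q$-factorial.

We need two classical facts on such quotients \cite{RS,Ek}.
\begin{enumerate}[(a)]
\item $X$ is smooth outside $\pi(\Sigma)$.
\item Let $X'$ be a normal variety with function field $K$, and let $\pi'\colon Y'\to X'$ be its normalization in $k(Y)$. Then $K_{Y'}\sim\pi'^*K_{X'}+(p-1)(D)_{Y'}$.
\end{enumerate}

For a prime divisor $E$ over $X$, the valuation $\ord_E$ extends to a divisorial valuation over $Y$ by $v(f)=\ord_E(f^p)/p$. We call $v$ the \emph{valuation of $E$}. It takes values in $\frac1p\mathbb Z$ on $k(Y)^\times$ and in $\mathbb Z$ on $K^\times$. Define
$$\delta(v)=\inf\{v(Df)-v(f)\mid f\in k(Y)^\times\}.$$
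The next lemma restates the usual discrepancy formula for a quotient by a vector field in terms of $\delta(v)$.

\begin{lem}\label{quot}
Let $v$ be the valuation of a prime divisor $E$ over $X$. Then $\delta(v)\in\frac1p\mathbb Z$ and
$$k_E+1=A_Y(v)-(p-1)\delta(v).$$
If $v$ takes a non-integral value, then for every $f\in k(Y)^\times$,
\begin{equation}\label{crit}
v(Df)=v(f)+\delta(v)\quad\Longleftrightarrow\quad v(f)\notin\mathbb Z.
\end{equation}
\end{lem}

\begin{proof}
Let $E$ lie on a normal variety $X'$ that is proper and birational over $X$. Let $\pi'\colon Y'\to X'$ be as in (b), and let $G\subset Y'$ be the prime divisor over $E$. Apply (b) to $X$ and to $X'$, noting that $(D)_Y=0$. We get
$$\pi'^*K_{X'/X}\sim_{\mathbb Q}K_{Y'/Y}-(p-1)(D)_{Y'}.$$
Both sides are exceptional over $Y$, so they are equal. Let $e\in\{1,p\}$ be the ramification index of $G$ over $E$, and let $b$ be the coefficient of $G$ in $(D)_{Y'}$. Then $v=\ord_G/e$ and
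\begin{equation}\label{hur}
e\,k_E=k_G-(p-1)b.
\end{equation}

Suppose $e=1$. Then $v$ is integer valued, and $\mathcal O_{Y',G}$ has a uniformizer $\tau\in K$. The derivation $\tau^{-b}D$ preserves $\mathcal O_{Y',G}$, kills $\tau$, and sends some unit to a unit. Hence $\delta(v)=b$, and \eqref{hur} is the required formula.

Suppose $e=p$, and let $\tau$ be a uniformizer of $\mathcal O_{Y',G}$. Every $f\in k(Y)$ is uniquely a sum $\sum_{i=0}^{p-1}c_i\tau^i$ with $c_i\in K$, and the non-zero terms have distinct values modulo $\mathbb Z$. We have
$$Df=\frac{D\tau}{\tau}\sum_{i=1}^{p-1}ic_i\tau^i.$$
This shows that $b=\ord_G(D\tau)$, that $\delta(v)=(b-1)/p$, and that \eqref{crit} holds. Finally, \eqref{hur} gives
$$k_E+1=\frac{k_G+1}{p}-(p-1)\frac{b-1}{p}=A_Y(v)-(p-1)\delta(v).\qedhere$$
\end{proof}

We now choose the vector field. Fix integers $n,r\ge0$ with
\begin{equation}\label{nr}
r+\frac{n(n-1)}2=p-1\qquad\text{and}\qquad n\le p-2.
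\end{equation}
The choice $n=0$, $r=p-1$ is always possible, and the reader may prefer to follow that case first. Positive $n$ serves only to lower the dimension. Put
$$N=4+r+n,\qquad \alpha=1+\frac{n+1}{p},$$
so that $1<\alpha<2$. Let $Y=\Spec k[s,x,y,w,u_1,\dots,u_r,t_0,\dots,t_{n-1}]$, and define $D$ by
\begin{gather*}
Ds=Dx=0,\qquad Dy=x+sy,\qquad Dw=sw,\\
Du_i=u_i(u_i+s),\qquad Dt_i=t_{i+1}+(i+1)st_i,
\end{gather*}
where $t_n=0$. The zero locus $\Sigma$ lies in $\{x+sy=sw=0\}$, so it has codimension at least $2$.

The derivation becomes diagonal after a birational change of coordinates. Put $\bar y=y+x/s$ and $\bar u_i=u_i/(u_i+s)$, and define $\bar t_1,\dots,\bar t_n$ by the triangular system
\begin{equation}\label{tri}
t_i=s^i\sum_{l=i+1}^n(l-1)(l-2)\cdots(l-i)\,\bar t_l\qquad(0\le i\le n-1).
\end{equation}
Its diagonal entries $i!\,s^i$ are non-zero because $n<p$. A direct calculation gives
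$$D\bar y=s\bar y,\qquad D\bar u_i=s\bar u_i,\qquad D\bar t_l=ls\,\bar t_l.$$
With $z=w^p$, the kernel of $D$ is therefore
\begin{equation}\label{field}
K=k(s,\ x,\ z,\ \bar y/w,\ \bar u_i/w,\ \bar t_l/w^l),
\end{equation}
which has index $p$ in $k(Y)$.

From now on $X$ is the quotient of $Y$ by this $D$, and $0\in X$ is the image of the origin. Fix $\lambda\in k\setminus\{0,1\}$. For $m\in\mathbb N\cup\{\infty\}$, with the convention $z^\infty=0$, put
$$h_1=s+x-z^m,\qquad h_2=s+\lambda x-z^m,\qquad f_m=h_1h_2.$$
These are regular functions on $X$. Since $dz=0$ on $Y$, we have
\begin{equation}\label{dh}
dh_1\wedge dh_2=(\lambda-1)\,ds\wedge dx\quad\text{on }Y.
\end{equation}
Replacing $s,x$ by $h_1,h_2$ gives another coordinate system on $Y$. Hence the divisors of $h_1$ and $h_2$ on $X$ are distinct prime divisors.

\section{Proof of the main theorem}

All lower bounds come from the following estimate. The term $n\,v(t_0)$ is read as $0$ when $n=0$.

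\begin{lem}\label{key}
Let $v$ be the valuation of a prime divisor $E$ over $X$. Put $\epsilon=0$ if $v(y)$ and $v(w)$ are both integers, and $\epsilon=1-1/p$ otherwise. Let $(g,h)$ be either $(s,x)$ or $(h_1,h_2)$, and let $y'$ be either $y$ or $\bar y$. Then
$$k_E+1\ge v(g)+v(h)+v(y')+v(w)+n\,v(t_0)+\epsilon.$$
\end{lem}

\begin{proof}
Put $\delta'=\delta(v)+\epsilon/(p-1)$ and $L=k(s,x,y)$. The field $L$ is stable under $D$. We claim that for every $f\in k(Y)^\times$ there is $\theta_f\in L$ with
\begin{equation}\label{gain}
v(Df-\theta_ff)\ge v(f)+\delta'.
\end{equation}
If $\epsilon=0$, take $\theta_f=0$. Otherwise choose $q\in\{y,w\}$ with $v(q)\notin\mathbb Z$, and an integer $c$ with $v(f/q^c)\in\mathbb Z$. By \eqref{crit}, the logarithmic derivative
$$\frac{D(f/q^c)}{f/q^c}=\frac{Df}{f}-c\,\frac{Dq}{q}$$
has value greater than $\delta(v)$, hence at least $\delta(v)+1/p=\delta'$. Since $Dq/q\in L$, we can take $\theta_f=c\,Dq/q$. This proves the claim.

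Applying \eqref{gain} to $f=u_i+s$, for which $Df/f=u_i$, we find
$$U_i\in u_i+L\quad\text{with}\quad v(U_i)\ge\delta'\qquad(1\le i\le r).$$
If $n>0$, put $T_0=t_0$ and $T_{i+1}=DT_i-\theta_{T_i}T_i$. By induction,
$$T_i\in t_i+\sum_{l<i}Lt_l\quad\text{and}\quad v(T_i)\ge v(t_0)+i\delta'\qquad(0\le i\le n-1).$$
By \eqref{dh} and the triangular shape of these expressions, the $N$ functions $g$, $h$, $y'$, $w$, $U_i$, $T_i$ have a non-zero constant Jacobian determinant. Lemma \ref{jac} and \eqref{nr} give
$$A_Y(v)\ge v(g)+v(h)+v(y')+v(w)+n\,v(t_0)+(p-1)\delta'.$$
Now subtract $(p-1)\delta(v)$ and apply Lemma \ref{quot}.
\end{proof}

\begin{lem}\label{term}
Let $v$ be the valuation of a prime divisor $E$ over $X$.
\begin{enumerate}[\rm(1)]
\item We have $a(E;X,(f_m))\ge0$.
\item Suppose the center of $E$ lies in $\pi(\Sigma)$. Then either $a(E;X,(f_m))>1$, or $v(x)>0$ and $k_E+1\ge2$.
\end{enumerate}
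In particular, $X$ is terminal.
\end{lem}

\begin{proof}
Part (1) is Lemma \ref{key} with $(g,h)=(h_1,h_2)$ and $y'=y$.

In (2) we have $v(x+sy)>0$ and $v(sw)>0$. If $v(s)>0$, then $v(x)>0$. Both values are integers, so Lemma \ref{key} with $(g,h)=(s,x)$ and $y'=y$ gives $k_E+1\ge2$. If $v(s)=0$, then $v(\bar y)>0$ and $v(w)>0$. Whether or not $v(w)$ is an integer, we then have $v(w)+\epsilon\ge1$. Lemma \ref{key} with $(g,h)=(h_1,h_2)$ and $y'=\bar y$ gives $a(E;X,(f_m))>1$.

In both cases $k_E>0$. Since $X$ is smooth outside $\pi(\Sigma)$, it is terminal.
\end{proof}

\begin{lem}\label{gap}
Let $m\in\mathbb N\cup\{\infty\}$, and let $E$ be a prime divisor over $X$ with center $0$ such that $a(E;X,(f_m))<2$. Then $m$ is finite, and
$$a(E;X,(f_m))\ge\alpha,\qquad \ord_E(f_m)\ge2(m+1).$$
\end{lem}

\begin{proof}
Let $v$ be the valuation of $E$ and put $a=a(E;X,(f_m))$. Every coordinate of $Y$ has value at least $1/p$. Put
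$$B=v(y)+v(w)+n\,v(t_0)+\epsilon.$$
The two choices of $(g,h)$ in Lemma \ref{key} give
\begin{align}
a&\ge B,\label{first}\\
a&\ge B+v(s)+v(x)-v(h_1)-v(h_2).\label{second}
\end{align}
Whether or not $v(y)$ is an integer, we have $v(y)+\epsilon\ge1$. Therefore
$$2>a\ge B\ge1+v(w)+\frac np\ge\alpha.$$
This proves the first inequality, and shows that $0<v(w)<1$.

By \eqref{crit} we now have $\delta(v)=v(Dw/w)=v(s)$. From $x=Dy-sy$ we obtain $v(x)\ge v(y)+v(s)>v(s)$. As $x$ and $s$ lie in $K$, it follows that
\begin{equation}\label{xs}
v(x)\ge v(s)+1.
\end{equation}

Suppose that $v(s-z^m)\le v(s)$. Then $v(h_1)=v(h_2)=v(s-z^m)\le v(s)$ by \eqref{xs}, and \eqref{second} gives $a\ge B+1>2$, a contradiction. Hence $v(s-z^m)>v(s)$. This forces $m$ to be finite and $v(s)=m\,v(z)\ge m$. Since $s-z^m\in K$, its value is at least $v(s)+1$. Together with \eqref{xs}, this yields $v(h_i)\ge m+1$ for $i=1,2$.
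\end{proof}

\begin{lem}\label{div}
For each $m\in\mathbb N$ there is a prime divisor $E_m$ over $X$ with center $0$ such that
$$k_{E_m}+1=2(m+1)+\alpha.$$
Along $E_m$ the function $z$ has order $1$, the function $s$ has order $m$, and each of $x$, $s+x-z^m$, $s+\lambda x-z^m$ has order $m+1$.
\end{lem}

\begin{proof}
The $N$ functions $s-z^m$, $x$, $\bar y$, $w$, $\bar u_i$, $\bar t_l$ generate $k(Y)$. Let $v$ be the monomial valuation in these functions with
$$v(s-z^m)=v(x)=m+1,\qquad v(\bar y)=v(w)=v(\bar u_i)=\frac1p,\qquad v(\bar t_l)=\frac lp.$$
Then $v(z)=1$, $v(s)=m$, and the other orders are as stated. The formulas $y=\bar y-x/s$, $u_i=s\bar u_i/(1-\bar u_i)$ and \eqref{tri} show that $v$ is centered at the origin of $Y$.

Replace the generator $s$ in \eqref{field} by $s-z^m$. In the resulting generators, the restriction of $v$ to $K$ is monomial with weights $(m+1,m+1,1,0,\dots,0)$. Its value group is $\mathbb Z$, so $v$ is the valuation of a prime divisor $E_m$ over $X$ with center $0$. As $v(w)\notin\mathbb Z$, \eqref{crit} gives $\delta(v)=v(s)=m$.

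Up to a non-zero constant, the Jacobian determinant of our $N$ functions is
$$J=s^{-n(n-1)/2}\prod_{i=1}^r\frac{s}{(u_i+s)^2}.$$
Since $v(u_i+s)=m$, we have $v(J)=-(p-1)m$ by \eqref{nr}. The equality case of Lemma \ref{jac} gives
\begin{align*}
A_Y(v)&=2(m+1)+\frac1p\Big(2+r+\frac{n(n+1)}2\Big)+(p-1)m\\
&=2(m+1)+\alpha+(p-1)m.
\end{align*}
We conclude by Lemma \ref{quot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first choose $n$ and $r$. Taking $n=0$ gives $N=p+3$, and we do so when $p+3\le4+\sqrt{8p}$. Otherwise $p\ge5$, and we take the largest $n$ with $n(n-1)/2\le p-1$. Then $n\le p-2$, $r\le n-1$ and $(2n-1)^2\le8p-7$. Hence $N\le2n+3\le4+\sqrt{8p}$.

The variety $X$ is $\mathbb Q$-factorial by Section 3 and terminal by Lemma \ref{term}.

Let $c$ be as in (3). For a prime divisor $E$ with center $0$,
$$a(E;X,(f_m)^c)=a(E;X,(f_m))+(1-c)\ord_E(f_m).$$
By Lemma \ref{gap}, this is at least
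$$\min\{2,\ \alpha+2(m+1)(1-c)\}=\alpha+2(m+1)(1-c).$$
By Lemma \ref{div}, equality holds for $E_m$. This proves (3).

The case $c=1$ gives $\mld(0;X,(f_m))=\alpha$. If $E$ computes this mld, then by Lemma \ref{gap},
$$k_E+1=\alpha+\ord_E(f_m)\ge\alpha+2(m+1).$$
This proves (1).

The difference $f_m-f_\infty$ is a multiple of $z^m$ in the coordinate ring of $X$, and $z\in\mathfrak m$. Lemma \ref{gap} with $m=\infty$ gives $\mld(0;X,(f_\infty))\ge2$. This proves (2).

Finally, pull the functions back to $T=X\times\mathbb A^d_k$. By Lemma \ref{prod}, $T$ is terminal, and at the origin the mld of $(f_m)$ is $\alpha+d$ for finite $m$, while that of $(f_\infty)$ is at least $2+d$. Let $E$ compute the former, and let $\ord_E$ restrict to $b\cdot\ord_G$. Lemma \ref{prod} gives $a(G;X,(f_m))\le\alpha$, so $k_E+1\ge\ord_E(f_m)\ge2(m+1)$ by Lemma \ref{gap}. Thus both conjectures fail in dimension $N+d$.
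\end{proof}

\section{Proofs of examples}

\begin{proof}[Proof of Example \ref{ex1}]
Every rational number in $(\alpha,2]$ can be written as $\alpha+2(m+1)/j$ with $m\in\mathbb N$ and $j\ge2$. Apply Theorem \ref{main} (3) with $c=1-1/j$.
\end{proof}

Now fix $m$ and $j$ as in Example \ref{ex2}. Put $T=X\times\Spec k[\zeta_1,\zeta_2]$ and $g=h_1h_2\zeta_1\zeta_2$. Let $\rho\colon Z\to T$ be the normalization of $T$ in the field
$$k(T)\big((h_1/\zeta_1)^{1/j},\ (h_2/\zeta_1)^{1/j},\ (\zeta_1\zeta_2)^{1/j}\big),$$
and let $o\in Z$ be a point over the origin of $T$.

This Kummer extension is Galois of degree prime to $p$, so it is tamely ramified along every prime divisor $E$ over $T$. The ramification index is
$$e_E=j/\gcd\big(j,\ \ord_E(h_1/\zeta_1),\ \ord_E(h_2/\zeta_1),\ \ord_E(\zeta_1\zeta_2)\big).$$
It equals $j$ on the four components of the reduced divisor $\operatorname{div}(g)$, and $1$ on all other prime divisors on $T$. Hence
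$$K_Z=\rho^*\big(K_T+(1-1/j)\operatorname{div}(g)\big),$$
and $Z$ is $\mathbb Q$-Gorenstein. Every prime divisor $F$ over $Z$ lies above a prime divisor $E$ over $T$, and the tame Riemann--Hurwitz formula gives
\begin{equation}\label{cover}
k_F+1=e_E\cdot a(E;T,(g)^{1-1/j})=e_E\cdot a(E;T,(g))+\frac{\ord_F(g)}{j}.
\end{equation}
By the definition of the extension,
\begin{equation}\label{cong}
\ord_F(h_1)\equiv\ord_F(h_2)\equiv\ord_F(\zeta_1)\equiv-\ord_F(\zeta_2)\pmod j.
\end{equation}

\begin{lem}\label{Zterm}
The variety $Z$ is terminal.
\end{lem}

\begin{proof}
Let $F$ be exceptional over $Z$, so that $E$ is exceptional over $T$. Write the restriction of $\ord_E$ to $k(X)$ as $b\cdot\ord_G$. Lemmas \ref{prod} and \ref{term} (1) give
\begin{equation}\label{lc}
a(E;T,(g))\ge b\cdot a(G;X,(f_m))\ge0.
\end{equation}
We distinguish cases by how many of $h_1,h_2,\zeta_1,\zeta_2$ have positive order along $F$.

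If all four do, then $\ord_F(g)>\ord_F(\zeta_1\zeta_2)\ge j$ by \eqref{cong}, so $k_F>0$ by \eqref{cover}. In the remaining cases one of the orders is zero, so all four are divisible by $j$. If two or three are positive, then $k_F+1\ge2$. If none is positive, then $e_E=1$ and $k_F=k_E>0$, because $T$ is terminal.

Suppose that exactly one is positive. Then $\ord_F(g)\ge j$, so it suffices to show that $a(E;T,(g))>0$. If the center of $E$ does not lie in $\pi(\Sigma)\times\mathbb A^2_k$, then $T$ is smooth at its generic point. The divisor $\operatorname{div}(g)$ is smooth there too, since $dh_1$ and $dh_2$ vanish nowhere on $Y$. As $E$ is exceptional, $a(E;T,(g))>0$.

Otherwise $b>0$ and Lemma \ref{term} (2) applies to $G$. In its first alternative, $a(G;X,(f_m))>1$. In its second, $h_2-h_1=(\lambda-1)x$ has positive order. At most one of $h_1,h_2$ has positive order, so neither does, and $a(G;X,(f_m))=k_G+1\ge2$. In both alternatives \eqref{lc} gives $a(E;T,(g))>0$.
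\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
The variety $Z$ has dimension $N+2$ and is terminal by Lemma \ref{Zterm}. Put $c=1-1/j$. By Theorem \ref{main} (3),
$$\mld(0;X,(f_m)^c)=\alpha+\frac{2(m+1)}j.$$
Let $F$ be a prime divisor with center $o$. Then $\ord_F$ restricts to $b\cdot\ord_G$ on $k(X)$, where $b\ge1$ and $G$ has center $0$. Also $\ord_F(\zeta_1\zeta_2)$ is a positive multiple of $j$. By \eqref{cover} and Lemma \ref{prod} (1),
$$k_F+1\ge b\cdot a(G;X,(f_m)^c)+\frac{\ord_F(\zeta_1\zeta_2)}{j}\ge\alpha+\frac{2(m+1)}j+1.$$

Conversely, let $G$ be a prime divisor over $X$ with center $0$ along which $h_1$ and $h_2$ have the same order $\nu$, with $\nu<j$. Apply Lemma \ref{prod} (2) with $(b_1,b_2)=(\nu,j-\nu)$. The resulting divisor $E$ is centered at the origin of $T$ and has $e_E=1$. The Galois group acts transitively on the fiber containing $o$, so some $F$ above $E$ has center $o$. By \eqref{cover},
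\begin{equation}\label{lift}
k_F+1=a(G;X,(f_m)^c)+1.
\end{equation}

The hypothesis on $m$ and $j$ implies $m+1<j$. We may therefore take $G=E_m$ in \eqref{lift}, and we obtain
$$\mld(o;Z)=1+\alpha+\frac{2(m+1)}j.$$

Next take $G=E_1$. By Lemma \ref{div}, the functions $s$, $x$, $z^m$ have orders $1$, $2$, $m$ along it. Since $m\ge2$, we get $\nu=1$, and \eqref{lift} yields a divisor $F$ with center $o$ and
$$k_F+1=3+\alpha+\frac2j.$$
If $iK_Z$ is Cartier at $o$, then $i(\alpha+2/j)$ is an integer. As $p\alpha\in\mathbb Z$ and $p\nmid j$, it follows that $j$ divides $2i$. Hence the Cartier index of $K_Z$ at $o$ is at least $j/2$.
\end{proof}

\end{document}
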